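\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{H\!\!}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ba}{\mathsf B}
\newcommand{\n}{\mathsf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}

\title[Hypercontractivity of non-local OU semigroups]{Hypercontractivity of non-local Ornstein-Uhlenbeck semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
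We determine when an ergodic Ornstein-Uhlenbeck semigroup driven by a L\'evy process improves integrability with respect to its invariant distribution $\mu$. The state space is a Hilbert space, and the only regularity assumption is a Harnack inequality. The answer depends on one index $\Theta(t)$ of $\mu$: the semigroup is eventually hypercontractive if and only if $\Theta(t)>1$ for some $t$. When the jumps reach every Gaussian direction, Nelson's critical exponent is replaced by $p\,\Theta(t)$. We compute $\Theta$ for bounded jumps and for exponential and Weibull tails. This gives hypercontractive semigroups with no Gaussian part, and the exact exponent for the stochastic heat equation with Gaussian and bounded Poisson white noise. In finite dimension, with an elliptic Gaussian part and any L\'evy measure, we also give a necessary and sufficient condition for Gross's logarithmic Sobolev inequality, and show that it can hold in the presence of jumps.
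\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Ornstein-Uhlenbeck (OU) operator $\frac12\Delta-\langle x,\nabla\rangle$ generates a Markov semigroup $(P_t)$ with a Gaussian invariant distribution $\mu$. By Nelson's theorem \cite{Ne}, for $1<p<\infty$ the operator $P_t$ maps $L^p(\mu)$ into $L^q(\mu)$ exactly when
\begin{equation}\label{nelson}
q\le 1+(p-1)e^{2t},
\end{equation}
and it then has norm one. Gross \cite{Gr} identified the logarithmic Sobolev inequality as the infinitesimal form of this property. Chojnowska-Michalik and Goldys \cite{CMG} extended \eqref{nelson} to non-symmetric OU diffusions on Hilbert spaces.

This paper treats the same problem for noise with jumps. Let $E$ be a real separable Hilbert space, $T_t=e^{tB}$ a $C_0$-semigroup on $E$, and $Z$ an $E$-valued L\'evy process with Gaussian covariance $\Sigma$ and L\'evy measure $\Pi$. The \emph{L\'evy-OU semigroup}, or generalized Mehler semigroup, of the equation $dX_t=BX_t\,dt+dZ_t$ is
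\[
P_tf(x)=\int_E f(T_tx+y)\,\mu_t(dy),\qquad \mu_t=\mathrm{Law}\Big(\int_0^tT_s\,dZ_s\Big).
\]
On $E=\R^d$ its generator is
\[
\begin{aligned}
Af(x)={}&\tfrac12\tr(\Sigma\nabla^2f(x))+\langle Bx,\nabla f(x)\rangle\\
&+\int\big[f(x+y)-f(x)-\langle\nabla f(x),y\rangle\one_{\{|y|\le1\}}\big]\Pi(dy).
\end{aligned}
\]
We write $\mu$ for the invariant distribution. The semigroup is \emph{hyperbounded} if some $P_t$ maps some $L^p(\mu)$ into $L^q(\mu)$ with $1<p<q<\infty$, and \emph{hypercontractive} if this happens with norm one.

Sarkar \cite{Sa} recently studied the spectral theory of $A$ on $\R^d$. He obtained a necessary condition and a sufficient condition for compactness of $P_t$, and asked for a criterion in terms of $\mu$. For diffusions, compactness and the spectral gap can be deduced from the stronger property of hypercontractivity. With jumps, the known results on that property are mostly negative or concern substitutes for it. R\"ockner and Wang \cite{RW} showed that a stable component destroys hyperboundedness. Hypercontractivity fails on Poisson space \cite{Su}, as does the logarithmic Sobolev inequality for the Poisson law \cite{BL}. Modified inequalities have been studied instead \cite{Wu,GI,AFP}. Angiuli and Ferrari \cite{AF} ask whether a non-Gaussian Mehler semigroup improves summability and satisfies related logarithmic Sobolev inequalities, and they give a partial answer in mixed-norm spaces. Sufficient conditions for hyperboundedness appear in \cite{RW,ORW}, but we know of no example with $\Pi\ne0$ in which it has been established.

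There are two obstacles.
\begin{itemize}[label=$\diamond$,leftmargin=*]
\item Wang's method \cite{Wa} combines a Harnack inequality with Gaussian integrability of $\mu$. When $\Pi\neq0$, $\mu$ is never Gaussian integrable.
\item The proof in \cite{CMG} uses second quantization, and its Poisson counterpart does not have the required smoothing property.
\end{itemize}

\subsection{Our contribution}
We show that hypercontractivity survives in the presence of jumps for a large class of noises, and we identify that class.

\subsubsection*{A criterion in terms of $\mu$}
We define an index $\Theta(t)\ge1$ that depends only on $\mu$ and $T_t$. For $E=\R^d$ and $\mu=e^{-W}dx$ it equals
\[
\liminf_{|x|\to\infty}\frac{W(x)}{W(e^{tB}x)}.
\]
Hyperboundedness, hypercontractivity, and the condition that $\Theta(t)>1$ for some $t$ are equivalent (Theorem~\ref{thm:equiv}).

\subsubsection*{The sharp exponent}
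If the jumps reach every Gaussian direction, the critical exponent is $p\,\Theta(t)$ (Theorems~\ref{thm:main} and~\ref{thm:finite}). For $B=-\mathrm{Id}$ and bounded jumps in all directions it is $pe^{t}$, however small or rare the jumps are. For general $B$ it is $p/\|e^{tB}\|_K$, where $K$ is the convex hull of the jumps of $\mu$ (Theorem~\ref{thm:bounded}). For the heat equation this is the operator norm on $L^1$, whereas the Gaussian exponent involves the norm on $L^2$.

\subsubsection*{The logarithmic Sobolev inequality}
On $\R^d$ with $\Sigma$ invertible, Gross's inequality for the Dirichlet form of $A$ holds if and only if $-\langle Bx,\nabla W\rangle\ge cW$ near infinity for some $c>0$ (Theorem~\ref{thm:lsi}). This is the case for the compact one-dimensional semigroups of \cite[\S5]{Sa}.

\smallskip
We do not decide boundedness at the critical exponent itself. If some Gaussian direction is not reached by the jumps, we only place that exponent between $(p-1)\Theta(t-)$ and $p\,\Theta(t)$.

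\subsection{Use of absorption and intertwining}
Let $\Lambda f(x)=\int f(x+y)\mu(dy)$. We start from the intertwining relation
\begin{equation}\label{inter}
\Lambda P_tf=(\Lambda f)\circ T_t,
\end{equation}
used in \cite[\S7]{Sa} to find the eigenvalues of $A$. The new point is that $\Lambda$ is almost bounded on $L^p(\mu)$. Doubling a Gaussian noise halves the exponent of a rare event. Doubling a jump noise leaves it unchanged to leading order, because it only multiplies the probability of a configuration of $N$ jumps by about $2^N$. We say that $\mu*\mu$ is \emph{absorbed} by $\mu$, and we prove in \S\ref{sec:abs} that this holds for every L\'evy measure, with no moment condition. By \eqref{inter}, the problem then reduces to an embedding of Carleson type for $f\mapsto f\circ T_t$, and $\Theta$ is the exponent of that embedding.

Notation and assumptions are fixed in \S\ref{sec:not} and \S\ref{sec:ass}. The results are stated in \S\ref{sec:main} and illustrated in \S\ref{sec:ex}. Sections~\ref{sec:pre} and~\ref{sec:abs} contain the tools, and \S\S\ref{sec:pf1}--\ref{sec:pf3} contain the proofs.

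\section{Notation}\label{sec:not}
The norm of $E$ is $|\cdot|$, the open balls are $\Ba(x,r)$, and $\Ba=\Ba(0,1)$. For $D\subset E$ let $D^R=\{x:\operatorname{dist}(x,D)<R\}$. We write $\nu(f)=\int f\,d\nu$, $T\nu=\nu\circ T^{-1}$ and $\Lambda_\nu f(x)=\int f(x+y)\nu(dy)$, so that $\Lambda=\Lambda_\mu$. The symbols $\|\cdot\|_p$ and $\|\cdot\|_{p\to q}$ refer to the spaces $L^p(\mu)$. A density is denoted by the same letter as its measure. A \emph{half-space} is a set $\{\langle u,\cdot\rangle\le0\}$ with $u\ne0$. The constants $c,C>0$ may change from line to line.

A family $\mathscr F$ of Borel functions $E\to[0,1]$ is a \emph{Harnack family} if for every $\beta\in(0,1)$ there is $c_\beta$ such that
\begin{equation}\label{harnack}
F(x)\le e^{c_\beta(1+|x-y|^2)}F(y)^\beta\qquad(F\in\mathscr F,\ x,y\in E).
\end{equation}
By Jensen's inequality, $\Lambda_\nu F$ satisfies \eqref{harnack} with the same constants for every probability measure $\nu$.

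\section{Assumptions}\label{sec:ass}
The first assumption is in force throughout.

\begin{assumption}[Ergodicity]\label{H1}
$\|T_t\|\le Me^{-\omega t}$ with $\omega>0$, and $\int_{|y|>1}\log|y|\,\Pi(dy)<\infty$.
\end{assumption}

Then $\mu_t\to\mu$ weakly, and $\mu=\mu_t*T_t\mu$ is the unique invariant distribution \cite{CM,FR}. This identity gives \eqref{inter}. Put
\[
\Sigma_t=\int_0^tT_s\Sigma T_s^*\,ds,\qquad \Pi_t=\int_0^tT_s\Pi\,ds\quad\text{on }E\setminus\{0\}.
\]
We have $\mu=\gamma*m$, where $\gamma=N(0,\Sigma_\infty)$ and $m$ is infinitely divisible with no Gaussian part and L\'evy measure $\Pi_\infty$.

\begin{assumption}[Harnack inequality]\label{H2}
For each $t>0$, the functions $P_t\one_D$, with $D$ Borel, form a Harnack family.
\end{assumption}

\begin{proposition}\label{prop:H2}
H\ref{H2} holds in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
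\item $T_tE\subset\Sigma_t^{1/2}E$ for all $t>0$. On $\R^d$ this means $\det\Sigma_t>0$.
\item $E=\R^d$, $\Pi$ is not carried by a half-space, and the Hartman-Wintner condition holds:
\[
\frac{1}{\log|\xi|}\int(1-\cos\langle\xi,y\rangle)\,\Pi(dy)\to\infty\quad\text{as }|\xi|\to\infty.
\]
\end{enumerate}
\end{proposition}

Case (a) is the setting of \cite{RW,ORW} and is known. Case (b) allows $\Sigma=0$.

\begin{assumption}[Non-degenerate jumps]\label{H3}
The range of $\Sigma_\infty$ lies in the closed convex cone generated by $\supp\Pi_\infty$.
\end{assumption}

This holds if $\Sigma=0$, or if $\Pi_\infty$ is not carried by a half-space. In particular it holds in case (b).

\section{Main Results}\label{sec:main}

\subsection{The critical exponent}\label{ss:crit}
For $1<p<\infty$ and $t>0$ let
\[
q^*(p,t)=\sup\{q:\|P_t\|_{p\to q}<\infty\}.
\]
Define $\Theta(t)$ as the supremum of those $\theta>0$ for which there are $C,R$ with
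\begin{equation}\label{carleson}
\mu(T_t^{-1}D)\le C\mu(D^R)^\theta\quad\text{for all Borel }D\subset E.
\end{equation}
We shall see that $\Theta\ge1$ and $\Theta(t+s)\ge\Theta(t)\Theta(s)$. Thus $\Theta$ is nondecreasing.

\begin{theorem}\label{thm:main}
Assume H\ref{H2}. For all $1<p<\infty$ and $t>0$,
\[
(p-1)\,\Theta(t-)\le q^*(p,t)\le p\,\Theta(t).
\]
If H\ref{H3} also holds, then $q^*(p,t)\ge p\,\Theta(t-)$. In that case
\[
q^*(p,t)=p\,\Theta(t)
\]
at every continuity point of $\Theta$, hence for all but countably many $t$.
\end{theorem}

\begin{theorem}\label{thm:equiv}
Under H\ref{H2} the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The semigroup is hyperbounded.
\item $\Theta(t)>1$ for some $t>0$.
\item For all $1<p<q<\infty$ we have $\|P_t\|_{p\to q}=1$ for all large $t$.
\end{enumerate}
When they hold, for each $1<p<\infty$ the operator $P_t$ is compact on $L^p(\mu)$ for large $t$, and $\|P_t-\mu\|_{p\to p}$ decays exponentially.
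\end{theorem}

In finite dimension the index can be read from the density, and there are no exceptional times.

\begin{theorem}\label{thm:finite}
Let $E=\R^d$, assume \textup{(a)} or \textup{(b)}, and let $W=-\log\mu$. Then
\[
\Theta(t)=\liminf_{|x|\to\infty}\frac{W(x)}{W(e^{tB}x)}.
\]
Under H\ref{H3}, $q^*(p,t)=p\,\Theta(t)$ for every $t>0$.
\end{theorem}

\begin{remark}
If $\Pi=0$, the formula gives $\Theta(t)=\|\Sigma_\infty^{-1/2}e^{tB}\Sigma_\infty^{1/2}\|^{-2}$, and $q^*=1+(p-1)\Theta(t)$ by \cite{CMG}. So H\ref{H3} cannot be dropped. If $\Theta(t)>1$, iterating the inequality $W(x)\ge\theta W(e^{tB}x)$ shows that $W$ grows at least like a power of $|x|$. Hence $\Theta\equiv1$ for stable noise, in agreement with \cite{RW}.
\end{remark}

\subsection{Computing the index}\label{ss:comp}
When $\Pi$ has bounded support, let $K$ be the closed convex hull of $\{0\}\cup\supp\Pi_\infty$. It is bounded and invariant under $T_t$. Put
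\[
\|T_t\|_K=\inf\{\rho>0:T_tK\subset\rho K\}.
\]

\begin{theorem}[Bounded jumps]\label{thm:bounded}
If $\Pi$ has bounded support, then $\Theta(t)\le1/\|T_t\|_K$. Suppose also that H\ref{H2} holds, and that for each $s>0$ there are a finite measure $\sigma_s\le\Pi_\infty$ and a constant $C_s$ with
\begin{equation}\label{obs}
|T_s^*u|\le C_s\int\langle u,y\rangle^+\,\sigma_s(dy)\qquad(u\in E).
\end{equation}
Then the semigroup is hypercontractive, and for all $p$ and $t$
\[
q^*(p,t)=p\,\Theta(t)=\frac{p}{\|T_t\|_K}.
\]
\end{theorem}

On $\R^d$, condition \eqref{obs} just says that $\Pi_\infty$ is not carried by a half-space.

\begin{theorem}[Exponential and Weibull tails]\label{thm:weibull}
Let $E=\R^d$ and assume \textup{(a)} or \textup{(b)}. Let $N$ be convex, positively homogeneous and positive off the origin, with
\[
\|T_t\|_N:=\sup_{x\neq0}\frac{N(T_tx)}{N(x)}\le1\quad\text{for all }t>0.
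\]
Suppose that $-\log\Pi(\Ba(y,1))\sim N(y)^\alpha$ as $|y|\to\infty$, where $0<\alpha\le1$. Then $q^*(p,t)=p\,\|T_t\|_N^{-\alpha}$.
\end{theorem}

\subsection{The logarithmic Sobolev inequality}\label{ss:lsi}
Let $E=\R^d$. For $f\in C_b^1$ put
\[
\cE(f)=\frac12\int\langle\Sigma\nabla f,\nabla f\rangle\,d\mu+\frac12\iint\big(f(x+y)-f(x)\big)^2\,\Pi(dy)\mu(dx).
\]
This equals $-\int fAf\,d\mu$ for $f\in C_c^\infty$.

\begin{theorem}\label{thm:lsi}
Let $\Sigma$ be invertible and $W=-\log\mu$. There is a constant $C$ with
\begin{equation}\label{lsi}
\Ent_\mu(f^2):=\int f^2\log\frac{f^2}{\mu(f^2)}\,d\mu\le C\,\cE(f)\qquad(f\in C_b^1)
\end{equation}
if and only if
\begin{equation}\label{cond}
\liminf_{|x|\to\infty}\frac{-\langle Bx,\nabla W(x)\rangle}{W(x)}>0.
\end{equation}
\end{theorem}

Integrating \eqref{cond} along the flow gives $\Theta(t)\ge e^{ct}$. Logarithmic Sobolev inequalities for stable-like forms with a prescribed reference measure were obtained by Chen and Wang \cite{CW}. Here the reference measure is determined by the noise and is not explicit.

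\begin{proposition}\label{prop:lsi}
Let $\Sigma$ be invertible, $B=-b\,\mathrm{Id}$ with $b>0$, and let $\Pi$ be finite with bounded support. Then \eqref{lsi} and \eqref{cond} hold.
\end{proposition}

\section{Examples}\label{sec:ex}

\begin{example}[The real line]
Let $E=\R$ and $B=-b$. By Theorems~\ref{thm:bounded} and~\ref{thm:weibull},
\[
q^*(p,t)=pe^{bt}
\]
in both of the following cases:
\begin{itemize}[label=$\diamond$,leftmargin=*]
\item $\Sigma>0$, and the jumps are bounded and take both signs;
\item $\Sigma\ge0$, and $\Pi(dy)=|y|^{-1-\vartheta}e^{-a|y|}dy$ is tempered stable, with $0<\vartheta<2$ and $a>0$.
\end{itemize}
The second case includes purely non-local operators. The exponent $pe^{bt}$ grows at half of Nelson's rate, but it is \emph{larger} than $1+(p-1)e^{2bt}$ when $p<1+e^{-bt}$.
\end{example}

\begin{example}[Stochastic heat equation]
Let $\Delta$ be the Dirichlet Laplacian on a smooth bounded domain $\mathcal O\subset\R^n$. Take $B=\Delta$, and let $\dot Z$ be the sum of a Gaussian space-time white noise and an independent Poisson white noise. Suppose that the jump sizes have a symmetric L\'evy measure $\pi$ with $\max\supp\pi=1$. Then $\Pi$ is the image of $\pi(da)\,dz$ under $(a,z)\mapsto a\delta_z$.

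We work in the dual $E$ of the domain of $(-\Delta)^{k/2}$, with $k>n/2$. Since $e^{t\Delta}$ maps $E$ into $H_0^1$, (a) holds. Let $\sigma_s$ be the part of $\Pi_{s/2}$ that comes from $|a|\ge1/2$. For a test function $\phi$,
\[
\begin{aligned}
\int\langle\phi,y\rangle^+\sigma_s(dy)&=c\int_0^{s/2}\|e^{r\Delta}\phi\|_{L^1}\,dr\\
&\ge c\|e^{s\Delta/2}\phi\|_{L^1}\ge c\|(-\Delta)^{k/2}e^{s\Delta}\phi\|_{L^2},
\end{aligned}
\]
which is \eqref{obs}. The support function of $K$ is $\|\phi\|_\infty$. Therefore
\[
q^*(p,t)=\frac{p}{\|e^{t\Delta}1\|_\infty}>p\qquad\text{for all }t>0.
\]
Without the jumps the exponent is $1+(p-1)e^{2\lambda_1t}$, where $\lambda_1$ is the first Dirichlet eigenvalue.
\end{example}

\begin{example}[Bounded jumps are not enough]
Let $E=\R^2$, $\Sigma=\mathrm{Id}$, $\Pi=\delta_{(1,1)}$ and $B=\mathrm{diag}(-1,-2)$. Then $K$ is the convex hull of the arc $\{(v,v^2):0\le v\le1\}$. The point $(e^{-t},e^{-2t})$ lies in $\rho K$ only if $\rho\ge1$. So $\Theta\equiv1$, and the semigroup is not hyperbounded. With the same noise and $B=-\mathrm{Id}$, it satisfies \eqref{lsi}.
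\end{example}

\section{Preliminaries on infinitely divisible laws}\label{sec:pre}

Let $X$ be infinitely divisible on $E$, with no Gaussian part and L\'evy measure $\n$. For $0<\eta\le1$ write
\begin{equation}\label{split}
X=b_\eta+S_\eta+Y_\eta .
\end{equation}
Here $b_\eta$ is a constant, $S_\eta$ is the compensated sum of the jumps of size at most $\eta$, and $Y_\eta$ is the sum of the $N_\eta$ remaining jumps. Since $\int(1\wedge|y|^2)\,\n(dy)<\infty$, dominated convergence gives, as $\eta\to0$,
\begin{equation}\label{small}
\begin{gathered}
v_\eta:=\int_{|y|\le\eta}|y|^2\,d\n=o(1),\qquad \n\{|y|>\eta\}=o(\eta^{-2}),\\
|b_\eta|\le C+\int_{\eta<|y|\le1}|y|\,d\n=o(\eta^{-1}).
\end{gathered}
\end{equation}
The next two estimates are of a known type; compare \cite{Pi} and \cite[\S26]{Sato}.

\begin{lemma}\label{lem:cosh}
For $\theta>0$ we have $\E e^{\theta|S_\eta|}\le2\exp(\frac12\theta^2v_\eta e^{\theta\eta})$.
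\end{lemma}

\begin{proof}
The Hessian of $u(x)=\cosh(\theta|x|)$ has norm at most $\theta^2u(x)$. So for $|y|\le\eta$,
\[
u(x+y)-u(x)-\langle\nabla u(x),y\rangle\le\tfrac12\theta^2|y|^2e^{\theta\eta}u(x).
\]
Let $S(t)$ be the L\'evy process with $S(1)=S_\eta$. By It\^o's formula, the process $u(S(t))\exp(-\frac t2\theta^2v_\eta e^{\theta\eta})$ is a supermartingale.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $\ell:E\to\R$ be Lipschitz and subadditive, with $\ell(0)=0$ and $\ell\le1$ on $\supp\Pi_\infty$. Then $\mu\{\ell>r\}\le e^{-r\log r+Cr}$ for $r\ge1$.
\end{lemma}

\begin{proof}
Let $L\ge1$ be a Lipschitz constant of $\ell$ and take $\eta=1/(2L)$. If $G\sim\gamma$ and $X\sim m$ are independent, then
\[
\ell(G+X)\le L(|G|+|b_\eta|+|S_\eta|)+N_\eta.
\]
Fernique's theorem and Lemma~\ref{lem:cosh} give $\mu(e^{\theta\ell})\le\exp(Ce^\theta)$ for $\theta\ge0$. Apply Markov's inequality with $\theta=\log r$.
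\end{proof}

We also use two standard facts. First, let $r\ge0$ satisfy $\int|r-1|\,d\n<\infty$. The Poisson process with intensity $r\n$ has density $e^{-\int(r-1)d\n}\prod_ir(y_i)$ with respect to the one with intensity $\n$. Its relative entropy is
\begin{equation}\label{poisson}
\int\varphi(r)\,d\n,\qquad\varphi(r)=r\log r-r+1.
\end{equation}
Second, relative entropy $H$ decreases under measurable maps and satisfies
\begin{equation}\label{gibbs}
\tilde\nu(f)\le H(\tilde\nu|\nu)+\log\nu(e^f).
\end{equation}
In particular $\tilde\nu(D)\log(1/\nu(D))\le H(\tilde\nu|\nu)+\log2$.

\section{Absorption}\label{sec:abs}

For probability measures on $E$, write $\nu\preceq\nu'$ if for every Harnack family $\mathscr F$ and every $\beta\in(0,1)$ there is $C$ with
\[
\nu(F)\le C\nu'(F)^\beta\qquad(F\in\mathscr F).
\]
This relation is transitive. It is also preserved under convolution of both sides with a probability measure $\rho$, because $(\nu*\rho)(F)=\nu(\Lambda_\rho F)$.

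\begin{lemma}\label{lem:abs}
Every infinitely divisible law $\nu$ on $E$ with no Gaussian part satisfies $\nu*\nu\preceq\nu$.
\end{lemma}

\begin{proof}
Let $F\in\mathscr F$. If $\nu(F)=0$, then $F=0$ by \eqref{harnack}. Otherwise write $\nu(F)=e^{-\lambda}$. Since $F\le1$, only large $\lambda$ need to be considered. All terms $o(\lambda)$ below are uniform in $F$.

Let $X,X'$ be independent with law $\nu$, and split them as in \eqref{split} at the level $\eta=\lambda^{-1/2}$. Fix $\beta\in(0,1)$ and $\delta>0$. Lemma~\ref{lem:cosh} with $\theta=2\sqrt\lambda/\delta$, together with \eqref{small}, gives
\[
\mathbb P(|S'_\eta|>\delta\sqrt\lambda)\le2e^{-2\lambda+o(\lambda)}\le e^{-\lambda},\qquad|b_\eta|\le\delta\sqrt\lambda.
\]
By \eqref{harnack} and Jensen's inequality,
\[
\E F(X+X')\le e^{-\lambda}+e^{c_\beta(1+4\delta^2\lambda)}\big(\E F(X+Y_\eta')\big)^\beta .
\]
Adding $Y'_\eta$ to $X$ doubles the intensity of the jumps larger than $\eta$. The variable $N_\eta$ is Poisson with mean $a=o(\lambda)$, by \eqref{small}. So H\"older's inequality yields
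\[
\E F(X+Y'_\eta)=\E\big[F(X)2^{N_\eta}e^{-a}\big]\le\nu(F)^\beta e^{C_\beta a}=e^{-\beta\lambda+o(\lambda)}.
\]
Thus
\[
(\nu*\nu)(F)\le e^{-\lambda}+\exp\big(-(\beta^2-4c_\beta\delta^2)\lambda+o(\lambda)\big).
\]
Choose $\beta$ close to $1$, and then $\delta$ small.
\end{proof}

We turn to the Gaussian part. Let $V_n$ be spanned by eigenvectors $e_1,\dots,e_n$ of $\Sigma_\infty$ for its $n$ largest positive eigenvalues. Write $G\sim\gamma$ as $G_n+R_n$, where $G_n\sim\gamma_n$ is the projection on $V_n$ and $R_n$ is independent of it. Given $\beta$, we have $\E e^{c_\beta|R_n|^2}<\infty$ for some $n$. For this $n$, \eqref{harnack} gives
\begin{equation}\label{proj}
\Lambda_\gamma F\le C(\Lambda_{\gamma_n}F)^\beta .
\end{equation}

\begin{lemma}\label{lem:gauss}
Under H\ref{H3}, $\gamma\preceq m$ and $\mu*\mu\preceq\mu$.
\end{lemma}

\begin{proof}
Fix $\beta$, choose $n$ as in \eqref{proj}, and let $\delta>0$. By H\ref{H3}, the vectors $\pm e_i$ are limits of positive combinations of points of $\supp\Pi_\infty$. So there are distinct nonzero points $y_1,\dots,y_k$ of this support with the following property: each $h\in V_n$ is within $\delta|h|/2+C$ of a sum $\sum_j n_jy_j$ with integers $0\le n_j\le C|h|$.

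Take disjoint balls $O_j$ around the $y_j$, at positive distance from $0$. Choose them so small that replacing each of the summands $y_j$ by any point of $O_j$ moves the sum by at most $\delta|h|/2$. The probability that $X\sim m$ has exactly $n_j$ jumps in $O_j$ for all $j$ is at least $e^{-C(1+|h|\log(2+|h|))}$. The rest of $X$ is independent of these jumps and lies in a fixed ball with probability at least $1/2$. Hence
\[
m\big(\Ba(h,\delta|h|+C)\big)\ge c\,e^{-\delta^2|h|^2}\qquad(h\in V_n),
\]
with $c,C$ depending on $\delta$. Averaging \eqref{harnack} over this ball gives
\[
F(h)\le Ce^{(2c_\beta+1)\delta^2|h|^2}m(F)^\beta .
\]
For small $\delta$ the right side is $\gamma_n$-integrable. By \eqref{proj}, $\gamma(F)\le Cm(F)^{\beta^2}$. This proves $\gamma\preceq m$.

Lemma~\ref{lem:abs} now gives $\gamma*m\preceq m*m\preceq m$, and then $\mu*\mu\preceq\gamma*m*m\preceq\gamma*m=\mu$.
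\end{proof}

From now on put $\kappa=0$ if H\ref{H3} holds, and $\kappa=1$ otherwise.

\begin{proposition}\label{prop:key}
Let $\mathscr F$ be a Harnack family, $\beta\in(0,1)$, and $r>0$ with $r+\kappa\ge1$. Then
\[
\|\Lambda F\|_r\le C\mu(F)^{\beta/(r+\kappa)}\qquad(F\in\mathscr F).
\]
\end{proposition}

\begin{proof}
If $\kappa=0$, then $\|\Lambda F\|_r^r\le\mu(\Lambda F)=(\mu*\mu)(F)$, and Lemma~\ref{lem:gauss} applies.

Let $\kappa=1$ and $F_1=\Lambda_mF$. By Lemma~\ref{lem:abs}, $\mu*m\preceq\mu$, so $\mu(F_1)\le C\mu(F)^\beta$. By \eqref{proj}, $\|\Lambda F\|_r\le C\|\Lambda_{\gamma_n}F_1\|_r^\beta$. Write $\mu=\gamma_n*\rho$ and fix $p>r+1$. For $z\in E$ and $h\in V_n$, the Cameron-Martin formula and H\"older's inequality give
\[
\Lambda_{\gamma_n}F_1(z+h)\le\exp\Big(\frac{|\Sigma_\infty^{-1/2}h|^2}{2(p-1)}\Big)\|F_1(z+\cdot)\|_{L^p(\gamma_n)}.
\]
Raise this to the power $r$ and integrate against $\gamma_n(dh)\rho(dz)$. The integral in $h$ is finite because $r<p-1$. By Jensen's inequality in $z$,
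\[
\|\Lambda_{\gamma_n}F_1\|_r\le C\|F_1\|_p\le C\mu(F_1)^{1/p}.
\]
So $\|\Lambda F\|_r\le C\mu(F)^{\beta^2/p}$. Since $\beta<1$ and $p>r+1$ are arbitrary, the claim follows.
\end{proof}

\subsection{Verifying the Harnack inequality}
Call a law $\nu$ on $\R^d$ \emph{regular} if the functions $x\mapsto\nu(D-x)$ form a Harnack family, and $\nu$ has a bounded density a positive multiple of which satisfies \eqref{harnack}. Non-degenerate Gaussian laws are regular. The convolution of a regular law with any probability measure is regular.

\begin{lemma}\label{lem:regular}
Let $\nu$ be infinitely divisible on $\R^d$ with no Gaussian part. If its L\'evy measure $\n$ satisfies the conditions on $\Pi$ in \textup{(b)}, then $\nu$ is regular.
\end{lemma}

\begin{proof}
The conditions persist when $\n$ is restricted to a large ball. So we may assume $|y|\le R$ on $\supp\n$. By the Hartman-Wintner condition, every convolution power $\nu^{*s}$ has a density $k_s$ whose derivatives of all orders are bounded. Put $k=k_1$.

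\emph{Step 1: $k_s>0$.} Let $\Gamma$ be the closed additive semigroup generated by $\supp\n$. For $y\in\supp\n$ we can write $-y=\sum c_iy_i$ with $c_i\ge0$ and $y_i\in\supp\n$. By Dirichlet's theorem there are integers $j\ge1$ and $n_i\ge0$ with all $|jc_i-n_i|$ as small as we like. Then $(j-1)y+\sum n_iy_i$ is close to $-y$. Hence $\Gamma$ is a group.

If $\Gamma\ne\R^d$, there is $\xi\ne0$ with $\langle\xi,\Gamma\rangle\subset2\pi\mathbb Z$. This contradicts the Hartman-Wintner condition along the multiples of $\xi$, so $\Gamma=\R^d$. The support of $\nu^{*s}$ is stable under translation by $\supp\n$, as one sees by splitting off a compound Poisson factor. So $\{k_s>0\}$ is open and dense, and $k_{2s}=k_s*k_s>0$ everywhere.

\emph{Step 2: a lower bound.} By compactness of the sphere, there is $\delta\in(0,1)$ with $\n\{\langle u,y\rangle\ge\delta\}\ge\delta$ for all unit vectors $u$. Let $\n_1$ be the restriction of $\n$ to $\{|y|\ge\delta\}$ and put $\varrho=R^2/\delta$. At distance at least $\varrho$ from a target $x$, let $u$ point towards $x$. Any jump with $\langle u,y\rangle\ge\delta$ then reduces the distance by at least $\delta/2$. Therefore
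\[
\sum_{j\le J}\delta^{-j}\,\n_1^{*j}(\Ba(x,\varrho))\ge1,\qquad J=\lceil2|x|/\delta\rceil.
\]
So the compound Poisson law with intensity $\n_1/4$ gives $\Ba(x,\varrho)$ mass at least $c(\delta/4)^J/J!$. This law is a factor of $\nu^{*1/2}$, and by Step 1 the other factor has a positive continuous density. It follows that $k_{1/2}(x)\ge e^{-a(1+|x|^2)/2}$ for some $a>0$.

\emph{Step 3: the density.} The functions $F_x=e^{-a|\cdot-x|^2}$ form a Harnack family. By Step 2, and Lemma~\ref{lem:abs} applied to $\nu^{*1/2}$,
\[
k(y)\ge c\,e^{-a|x-y|^2}\nu^{*1/2}(F_x)\ge c\,e^{-a|x-y|^2}\nu(\Ba(x,1))^{1/\beta}.
\]
Since all derivatives of $k$ are bounded, the Gagliardo-Nirenberg inequality gives $k(x)\le C\nu(\Ba(x,1))^\beta$. As $\beta<1$ is arbitrary, a multiple of $k$ satisfies \eqref{harnack}.

\emph{Step 4: sets.} Let $l=1/(1-\beta)$. H\"older's inequality gives
\[
\nu(D+h)\le\nu(D)^\beta\Big(\int k(x+h)^lk(x)^{1-l}\,dx\Big)^{1/l}.
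\]
By Step 3, with an exponent close enough to $1$, the integrand is at most $e^{C(1+|h|^2)}k(x+h)^{1/2}$. Finally $\int k^{1/2}dx<\infty$, because $\nu$ has all moments.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:H2}]
In case (a), $\Sigma_t^{-1/2}T_t$ is bounded by the closed graph theorem. The Cameron-Martin formula gives \eqref{harnack} for the Gaussian factor of $\mu_t$, and Jensen's inequality extends it to $\mu_t$. In case (b), $\Pi_t$ inherits both conditions from $\Pi$. So $\mu_t$ is regular by Lemma~\ref{lem:regular}, and $P_t\one_D(x)=\mu_t(D-T_tx)$.
\end{proof}

On $\R^d$ we conclude that $\mu=\mu_t*T_t\mu$ is regular in both cases. The same holds for $\mu^{*1/2}$, which corresponds to the noise $(Z_{t/2})$.

\section{Proofs of results in \S\ref{ss:crit}}\label{sec:pf1}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bound.} Choose $R$ with $\mu_t(\Ba(0,R))\ge1/2$. Then $P_t\one_{D^R}\ge1/2$ on $T_t^{-1}D$. So $\|P_t\|_{p\to q}<\infty$ implies \eqref{carleson} with $\theta=q/p$. This proves $q^*\le p\,\Theta(t)$, and also $\Theta\ge1$. The inclusion $(T_t^{-1}D)^R\subset T_t^{-1}(D^{MR})$ shows that $\Theta(t+s)\ge\Theta(t)\Theta(s)$.

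\emph{Lower bound.} Let $p<q<(p-\kappa)\Theta(t-)$. Choose $s\in(0,t)$, $\theta<\Theta(t-s)$ and $r>0$ with
\[
1\le r+\kappa<p,\qquad q<r\theta .
\]
For a Borel set $D$ put $G=\Lambda P_s\one_D$. By H\ref{H2} these functions form a Harnack family, and Proposition~\ref{prop:key} gives
\begin{equation}\label{Gbound}
\|G\|_r\le C\mu(D)^{\beta/(r+\kappa)}.
\end{equation}
By \eqref{harnack}, $\{G>u\}^R\subset\{G\ge cu^{1/\beta}\}$. So \eqref{carleson} and Markov's inequality give
\[
\mu\{G\circ T_{t-s}>u\}\le\big(C\|G\|_r^\beta/u\big)^{r\theta/\beta}\qquad(u>0).
\]
Since $q<r\theta/\beta$, it follows that $\|G\circ T_{t-s}\|_q\le C\|G\|_r^\beta$.

Now average \eqref{harnack} for $P_t\one_D$ over a translate of a ball of positive $\mu$-measure, and use \eqref{inter}:
\[
P_t\one_D\le C(\Lambda P_t\one_D)^\beta=C(G\circ T_{t-s})^\beta .
\]
Combining these bounds,
\[
\|P_t\one_D\|_q\le C\mu(D)^{\beta^3/(r+\kappa)}.
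\]
For $\beta$ close to $1$ the exponent equals $1/p_0$ with $p_0<p$. If $\|f\|_p=1$, Minkowski's inequality then gives
\begin{equation}\label{cake}
\|P_tf\|_q\le\int_0^\infty\|P_t\one_{\{|f|>u\}}\|_q\,du\le C\int_0^\infty(1\wedge u^{-p})^{1/p_0}\,du<\infty .
\end{equation}
Hence $q^*\ge(p-\kappa)\Theta(t-)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Clearly (iii) implies (i), and (i) implies (ii) by Theorem~\ref{thm:main}. Assume (ii). By supermultiplicativity, $\Theta(t)\to\infty$. So $\|P_\tau\|_{2\to4}<\infty$ for some $\tau$.

Integrating \eqref{harnack} in $y$ gives $P_\tau\one_D(x)\le C(x)\mu(D)^{2/3}$. As in \eqref{cake}, the functional $f\mapsto P_\tau f(x)$ is therefore continuous on $L^2(\mu)$ for each $x$. If $f_n\to0$ weakly in $L^2(\mu)$, then $P_\tau f_n$ tends to $0$ pointwise and is bounded in $L^4(\mu)$. So it tends to $0$ in $L^2(\mu)$, and $P_\tau$ is compact on $L^2(\mu)$.

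Since $\mu_t\to\mu$ and $T_tx\to0$, we have $P_t\to\mu$ strongly. Composing with the compact operator $P_\tau$ gives $\|P_t-\mu\|_{2\to2}\to0$. The decay is exponential by the semigroup law. Both conclusions pass to $L^p(\mu)$ by interpolation.

The rest is Glimm's argument \cite{Gl}. For large $t$ we have $\|P_t-\mu\|_{2\to4}\le1/2$. Write a real function $f$ as $a+g$ with $\mu(g)=0$, and put $h=P_tg$. Then
\[
\|P_tf\|_4^4\le a^4+8a^2\|h\|_4^2+3\|h\|_4^4\le(a^2+\|g\|_2^2)^2=\|f\|_2^4 .
\]
Thus $\|P_t\|_{2\to4}=1$. Interpolating with $L^1(\mu)$ and $L^\infty(\mu)$, and iterating, gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Since $\mu$ is regular, for all $R>0$ and $\beta<1$ we have
\[
c\,\mu(x)^{1/\beta}\le\mu(\Ba(x,R))\le C\mu(x)^\beta.
\]
So $W$ is locally bounded, tends to infinity, and satisfies
\begin{equation}\label{balls}
-\log\mu(\Ba(x,R))\sim W(x)\qquad(|x|\to\infty).
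\end{equation}
Let $\Theta_0$ be the lower limit in the statement. Taking $D=T_t\Ba(x,1)$ in \eqref{carleson} gives $\Theta(t)\le\Theta_0$.

Conversely, let $1\le\theta<\Theta_0$. By \eqref{balls}, $\mu(\Ba(x,1))\le C\mu(\Ba(T_tx,1))^\theta$ for all $x$. Let $(x_i)$ be a maximal $1$-separated subset of $T_t^{-1}D$. The balls $\Ba(T_tx_i,1)$ lie in $D^1$ and have bounded overlap. Hence
\[
\mu(T_t^{-1}D)\le C\sum_i\mu(\Ba(T_tx_i,1))^\theta\le C\mu(D^1)^\theta .
\]
Together with $\Theta\ge1$, this proves $\Theta(t)=\Theta_0$.

Now assume H\ref{H3}. Put $\mu'=\mu^{*1/2}$ and $F=\Lambda_{\mu'}\one_D$. By regularity, the functions $F$ form a Harnack family, and so do the functions $G=\Lambda\one_D$. Lemma~\ref{lem:gauss}, applied to $\mu'$, gives $(\mu')^{*3}\preceq\mu'$. So for $r\ge1$,
\[
\|G\|_r^r\le(\mu')^{*3}(F)\le C\mu'(F)^\beta=C\mu(D)^\beta .
\]
This is \eqref{Gbound} with $s=0$. The proof of Theorem~\ref{thm:main} now gives $q^*\ge p\,\Theta(t)$.
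\end{proof}

\section{Proofs of results in \S\ref{ss:comp}}\label{sec:pf2}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
\emph{Step 1: upper bound.} Let $h(u)=\sup_{y\in K}\langle u,y\rangle$. If $h(u)>0$, then
\[
-\log\mu\{\langle u,\cdot\rangle>r\}\sim\frac{r\log r}{h(u)}\qquad(r\to\infty).
\]
One inequality is Lemma~\ref{lem:tail}. The other follows by requiring $\lceil(r+C)/(h(u)-\eps)\rceil$ jumps in the set $\{\langle u,\cdot\rangle>h(u)-\eps\}$.

Apply \eqref{carleson} to $D=\{\langle u,\cdot\rangle>r\}$ and let $r\to\infty$. We obtain $h(T_t^*u)\le h(u)/\theta$ whenever $h(T_t^*u)>0$, and hence for all $u$. Thus $T_tK\subset\theta^{-1}K$.

\emph{Step 2: consequences of \eqref{obs}.} Consider the convex set
\[
\mathcal Z=\Big\{\int yg(y)\,\sigma_s(dy):0\le g\le1\Big\}.
\]
It is compact, because $g\mapsto\int yg\,d\sigma_s$ is a Hilbert-Schmidt operator on $L^2(\sigma_s)$. Its support function is $\int\langle u,y\rangle^+d\sigma_s$. So \eqref{obs} gives
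\begin{equation}\label{zonoid}
T_s\Ba\subset C_s\mathcal Z\subset C'_sK .
\end{equation}
Since $\bigcup_{s>0}T_sE$ is dense, H\ref{H3} holds. Each $T_s$ is compact, so $t\mapsto T_t$ is norm continuous for $t>0$. By \eqref{zonoid},
\[
\big|\|T_t\|_K-\|T_{t'}\|_K\big|\le C\|T_{t-s}-T_{t'-s}\|,\qquad\|T_t\|_K\le C\|T_{t-s}\|
\]
for $t,t'>s$. Thus $\|T_t\|_K$ is continuous for $t>0$ and tends to $0$. By Theorems~\ref{thm:main} and~\ref{thm:equiv}, it remains to prove that
\begin{equation}\label{goal}
\Theta(t+2s)\ge1/\|T_t\|_K\qquad(t,s>0).
\end{equation}

\emph{Step 3: $T_{t+s}x$ as a mean of jumps.} Fix $\rho>\|T_t\|_K$ and $\eps\in(0,1)$. Let $\ell$ be the Minkowski functional of $K+\eps\Ba$, to which Lemma~\ref{lem:tail} applies. For $x\in E$ put $n=n(x)=1+\ell(x)$.

Let $\mathcal Z_L$ be the set of vectors $\int y\,\sigma(dy)$ with $0\le\sigma\le L\Pi_\infty$ and $\sigma(E)\le\rho$. These sets increase with $L$, and their union is dense in $\rho K$. Since $T_tK\subset\rho K$ is relatively compact, $T_tK\subset\mathcal Z_L+\eps\Ba$ for some $L$. Hence
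\[
T_tx\in n\big(\mathcal Z_L+(1+M)\eps\Ba\big).
\]
Apply $T_s$, and use \eqref{zonoid} and the inequality $T_s\Pi_\infty\le\Pi_\infty$ on $E\setminus\{0\}$. This gives
\[
T_{t+s}x=n\int y\,\sigma(dy),\qquad0\le\sigma\le L'\Pi_\infty,\qquad\sigma(E)\le\rho+C_0\eps .
\]
Here $L'$ does not depend on $x$, and $C_0$ depends on neither $x$ nor $\eps$.

\emph{Step 4: the measure of a ball.} Let $\tilde\mu$ be the convolution of $\mu$ with the compound Poisson law of intensity $n\sigma$. That law has mean $T_{t+s}x$ and variance at most $Cn$. So the ball $O=\Ba(T_{t+s}x,C\sqrt n)$ satisfies $\tilde\mu(O)\ge1-\eps$ for a suitable $C$. By \eqref{poisson} and the bound $\varphi(1+a)\le a\log(1+a)$,
\[
H(\tilde\mu|\mu)\le n\,\sigma(E)\log(1+nL').
\]
By \eqref{gibbs},
\[
\mu(O)\ge e^{-\rho'n\log n-Cn},\qquad\rho'=\frac{\rho+C_0\eps}{1-\eps}.
\]
Choose $R$ with $\mu_s(\Ba(0,R))\ge1/2$, and let $O'=\Ba(T_{t+2s}x,R)$. Then $P_s\one_{O'}\ge1/2$ at the centre of $O$. By H\ref{H2}, $P_s\one_{O'}\ge e^{-Cn}$ on $O$. Invariance of $\mu$ now gives
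\[
\mu\big(\Ba(T_{t+2s}x,R)\big)\ge e^{-I(x)},\qquad I=\rho'n\log n+Cn .
\]

\emph{Step 5: conclusion.} If $T_{t+2s}x\in D$, then $\mu(D^R)\ge e^{-I(x)}$. By Lemma~\ref{lem:tail}, $\mu(e^{\theta I})<\infty$ for $\theta<1/\rho'$. Markov's inequality yields
\[
\mu(T_{t+2s}^{-1}D)\le\mu(e^{\theta I})\,\mu(D^R)^\theta .
\]
Letting $\eps\to0$ and $\rho\to\|T_t\|_K$ proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weibull}]
The tail assumption implies H\ref{H3}. By Theorem~\ref{thm:finite} and \eqref{balls}, it is enough to show that $-\log\mu(\Ba(x,R))\sim N(x)^\alpha$ for some $R$.

Let $0<a<1$. Since $N(T_sy)\le N(y)$, and $|T_sy|>1$ only for $s\le\omega^{-1}\log(M|y|)$,
\[
\int_{|y|>1}e^{aN(y)^\alpha}\Pi_\infty(dy)\le\frac1\omega\int_{|y|>1/M}\log(M|y|)\,e^{aN(y)^\alpha}\Pi(dy)<\infty .
\]
The function $e^{aN^\alpha}$ is submultiplicative and locally bounded. Such a function is integrable for an infinitely divisible law if and only if it is integrable at infinity for the L\'evy measure \cite[Theorem~25.3]{Sato}. So $\mu(\Ba(x,R))\le Ce^{-aN(x)^\alpha}$.

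Conversely, for large $R$ and all large $|x|$, the event that exactly one jump exceeds $1$ gives
\[
\mu(\Ba(x,2R))\ge c\,\Pi_\infty(\Ba(x,R))\ge c\,|x|^{-1}\Pi(\Ba(x,1)).
\]
The last step uses that $T_s\Ba(x,1)\subset\Ba(x,R)$ for $s\le1/|x|$.
\end{proof}

\section{Proofs of results in \S\ref{ss:lsi}}\label{sec:pf3}

Here $E=\R^d$ and $\Sigma$ is invertible. Put $|z|_*=|\Sigma_\infty^{-1/2}z|$, and define $w\ge1$ by
\[
e^{1-w(x)}=\int e^{-|x-y|_*^2/2}\,m(dy).
\]
Then $w-W$ is constant and $w\to\infty$ at infinity. Let $\E_x$ denote expectation for $g=x-y$, where $y$ has law proportional to $e^{-|x-y|_*^2/2}m(dy)$. We have
\begin{equation}\label{post}
\begin{gathered}
\E_xe^{|g|_*^2/2}=e^{w(x)-1},\qquad\nabla w=\Sigma_\infty^{-1}\E_xg,\\
\nabla^2\mu/\mu=\Sigma_\infty^{-1}\E_x[gg^\top]\Sigma_\infty^{-1}-\Sigma_\infty^{-1}.
\end{gathered}
\end{equation}
By Jensen's inequality $\E_x|g|_*^2\le2w(x)$. Consequently
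\begin{equation}\label{deriv}
|\nabla w|^2\le Cw,\qquad|\nabla^2\mu|\le Cw\mu,\qquad\nabla^2w\le\Sigma_\infty^{-1}.
\end{equation}
A trace form of the last bound appears in \cite{Sa}. By the first bound, $\sqrt w$ is Lipschitz. So $w$ varies by a bounded amount on $\Ba(x,\eta(x))$, where $\eta(x)=w(x)^{-1/2}$.

Put $J=-\langle Bx,\nabla W\rangle$ and $Q=\frac12\tr(\Sigma\nabla^2\mu)/\mu$. By \eqref{post},
\begin{equation}\label{Q}
Q(x)\ge c\,\E_x|g|^2-C.
\end{equation}
Since $\mu(Af)=0$ for $f\in C_c^\infty$, integration by parts gives
\begin{equation}\label{stat}
J+\tr B=Q+\int\Big[\frac{\mu(x-y)}{\mu(x)}-1-\langle\nabla w,y\rangle\one_{\{|y|\le1\}}\Big]\Pi(dy).
\end{equation}
Split the integral at $|y|=\eta(x)$, and use Taylor's formula for the small jumps. By \eqref{small} and \eqref{deriv},
\begin{equation}\label{JQV}
J=Q+V+o(w),\qquad V(x)=\int_{|y|>\eta(x)}\frac{\mu(x-y)}{\mu(x)}\,\Pi(dy),
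\end{equation}
as $|x|\to\infty$. The error term is locally bounded.

\begin{proof}[Proof of Theorem~\ref{thm:lsi}]
\emph{Sufficiency.} By \eqref{cond} and \eqref{JQV}, $cw\le Q+V+C$ on $\R^d$. Let $f\in C_c^1$ and $\eps>0$. Integration by parts and \eqref{deriv} give
\[
\int Qf^2d\mu=\int f\langle\Sigma\nabla f,\nabla w\rangle\,d\mu\le\eps\int wf^2d\mu+C_\eps\cE(f).
\]
The substitution $x=z+y$ gives
\[
\begin{aligned}
\int Vf^2d\mu&=\iint_{|y|>\eta(z+y)}f(z+y)^2\,\Pi(dy)\mu(dz)\\
&\le4\cE(f)+2\int f(z)^2\,\Pi\{y:|y|>\eta(z+y)\}\,\mu(dz).
\end{aligned}
\]
Since $\sqrt w$ is Lipschitz, the last set lies in $\{|y|>\eta(z)/C\}$. By \eqref{small} its measure is at most $\eps w(z)+C_\eps$. Taking $\eps$ small, we obtain
\begin{equation}\label{hardy}
\int wf^2d\mu\le C\cE(f)+C\|f\|_2^2 .
\end{equation}

The passage from \eqref{hardy} to \eqref{lsi} is standard \cite{BGL}. Suppose $\|f\|_2=1$ and put $\psi=f\sqrt\mu$. The Euclidean logarithmic Sobolev inequality gives $\int\psi^2\log\psi^2\,dx\le\int|\nabla\psi|^2dx+C$. Hence
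\[
\Ent_\mu(f^2)\le2\int|\nabla f|^2d\mu+\int\big(\tfrac12|\nabla W|^2+W\big)f^2d\mu+C\le C\cE(f)+C.
\]
This bound and \eqref{hardy} extend to $C_b^1$ by a cut-off and dominated convergence.

Let $a$ be the mean of $f$ on $\Ba(0,R)$. The Poincar\'e inequality on this ball and \eqref{hardy} give
\[
\|f-a\|_2^2\le C_R\,\cE(f)+\frac{C}{\inf_{|x|\ge R}w}\big(\cE(f)+\|f-a\|_2^2\big).
\]
For large $R$ this yields $\mathrm{Var}_\mu f\le C\cE(f)$. Now \eqref{lsi} follows from Rothaus's inequality
\[
\Ent_\mu(f^2)\le\Ent_\mu\big((f-\mu(f))^2\big)+2\,\mathrm{Var}_\mu f.
\]

\emph{Necessity.} Suppose \eqref{cond} fails. Then there are $x_n\to\infty$ with $J(x_n)\le o(w_n)$, where $w_n=w(x_n)$. Put $\eta_n=w_n^{-1/2}$. By \eqref{Q} and \eqref{JQV},
\[
V(x_n)=o(w_n),\qquad\E_{x_n}|g|^2=o(w_n).
\]
So $\eta_ng\to0$ in probability. Also $\E_{x_n}e^{\eta_n^2|g|_*^2/2}\le e$, by \eqref{post} and Jensen's inequality. Fix $L\ge1$. By uniform integrability,
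\begin{equation}\label{flat}
\frac{\mu(x_n+z)}{\mu(x_n)}=e^{-|z|_*^2/2}\,\E_{x_n}e^{-\langle\Sigma_\infty^{-1}z,g\rangle}\to1
\end{equation}
uniformly for $|z|\le2L\eta_n$.

Fix a nonzero $\phi\in C_c^\infty(\Ba)$ and let $f_n(x)=\phi((x-x_n)/(L\eta_n))$. By Jensen's inequality and \eqref{flat},
\[
\Ent_\mu(f_n^2)\ge\|f_n\|_2^2\log\frac1{\mu(\supp f_n)}\ge(w_n-C_L)\|f_n\|_2^2 .
\]
We now bound $\cE(f_n)$ for large $n$. By \eqref{flat}, the gradient term and the jumps with $|y|\le\eta_n$ contribute at most
\[
C\|\nabla f_n\|_\infty^2\,\mu(\Ba(x_n,2L\eta_n))\le C_1L^{-2}w_n\|f_n\|_2^2,
\]
with $C_1$ independent of $L$. The other jumps contribute at most
\begin{equation}\label{big}
\Pi\{|y|>\eta_n\}\,\|f_n\|_2^2+\int f_n(x)^2\int_{|y|>\eta_n}\mu(x-y)\,\Pi(dy)\,dx .
\end{equation}
For $x\in\supp f_n$ we claim that
\[
\mu(x-y)\le\mu(x_n)+C_L\,\mu(x_n-y).
\]
This is clear if $w(x-y)\ge w_n$. Otherwise \eqref{deriv} gives $|\nabla w|\le C_L\sqrt{w_n}$ on the segment from $x-y$ to $x_n-y$. That segment has length at most $L\eta_n$, and the claim follows.

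By \eqref{small} and \eqref{flat}, the expression \eqref{big} is therefore at most
\[
C_L\big(V(x_n)+o(w_n)\big)\|f_n\|_2^2=o(w_n)\|f_n\|_2^2.
\]
Letting $n\to\infty$, we see that the constant in \eqref{lsi} is at least $L^2/C_1$. Since $L$ is arbitrary, \eqref{lsi} fails.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lsi}]
Removing the compensator translates $\mu$, which changes $J$ only by $O(\sqrt w)$. So we may assume that $m$ is the law of the uncompensated sum of its jumps. The measure $\Pi_\infty$ is the image of $\Pi(dy)\,du/(bu)$, $0<u\le1$, under $(y,u)\mapsto uy$.

Fix $x$ and put $r(y)=\mu(x-y)/\mu(x)$. By \eqref{stat} without the compensator,
\begin{equation}\label{Jr}
J=Q+\int r\,d\Pi+O(1).
\end{equation}
Mecke's formula for the Poisson process gives
\[
x-\E_xg=\int y\,r(y)\,\Pi_\infty(dy).
\]
This is the mean of the law $\tilde m$ of the sum of a Poisson process with intensity $r\Pi_\infty$. Apply \eqref{gibbs} to $\tilde m$, $m$ and the function $-|x-\cdot|_*^2/2$. With \eqref{poisson} we get
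\[
w(x)-1\le\int\varphi(r)\,d\Pi_\infty+\frac12\int|y|_*^2\,r\,d\Pi_\infty+\frac12|\E_xg|_*^2 .
\]

Let $y\in\supp\Pi$ and $0<u\le1$. The upper bound on $\nabla^2w$ and the gradient bound in \eqref{deriv} give
\[
-Cu\sqrt{w(x)}\le\log r(uy)\le u\,a(y),\qquad a(y)=C+\log^+r(y).
\]
We have $\varphi(r)\le r\log r$ for $r\ge1$, and $\varphi(r)\le1\wedge\log(1/r)$ for $r\le1$. Hence
\[
\int_0^1\Big(\varphi(r(uy))+\tfrac12|uy|_*^2\,r(uy)\Big)\frac{du}{u}\le Ce^{a(y)}+\log w(x)+C.
\]
Integrate against $\Pi$, and use $e^a\le C(1+r)$, \eqref{Q} and \eqref{Jr}. This gives $w\le CJ+C\log w+C$, which implies \eqref{cond}. Theorem~\ref{thm:lsi} then gives \eqref{lsi}.
\end{proof}

\end{document}
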